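\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{subcor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{subrem}[subsubsection]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ov}{\overline}
\newcommand{\pl}{\dashrightarrow}
\newcommand{\lau}[1]{(\!(#1)\!)}

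\title{On R-equivalence for homogeneous spaces\\ over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over any finite field, R-equivalence is trivial on the smooth projective models of homogeneous spaces of connected linear groups, whatever the stabilisers. This answers, for these varieties, a question of Koll\'ar and Szab\'o. More generally, a dominant morphism of smooth projective varieties whose generic fibre is birational to such a space induces a bijection on R-equivalence classes.
\end{abstract}

\noindent\textsl{AMS classification 2020:} 14G15, 14M17, 14M22, 12G05.

\section{Introduction}

\subsection{R-equivalence.}
Let $X$ be a projective variety over a field $k$. R-equivalence is the smallest equivalence relation on $X(k)$ that identifies $h(0)$ with $h(\infty)$ for every $k$-morphism $h:\PP^1_k\to X$. We write $X(k)/\RR$ for the quotient and $[x]$ for the class of $x$.

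Suppose that $k$ is finite and that $X\subset\PP^N_k$ is smooth and separably rationally connected. Koll\'ar and Szab\'o proved that $X(k)/\RR$ is a point as soon as $|k|$ exceeds a bound depending on the dimension and the degree of $X$. They asked whether this bound can be dispensed with (\cite{KS}, Theorem 7 and Question 11). We treat this question for homogeneous spaces and for varieties fibred in them.

\subsection{Notation.}
From now on $k$ is a finite field, with $q$ elements and of characteristic $p$. All fields are extensions of $k$. For a field $E$ with algebraic closure $\ov E$, put $\Gal_E=\mathrm{Aut}(\ov E/E)$. Restriction to $\ov k$ defines a homomorphism $\deg:\Gal_E\to\Gal_k=\Zh$, the Frobenius $x\mapsto x^q$ having degree $1$.

A \emph{homogeneous space} over $E$ is a smooth $E$-variety $Z$ with an action of a smooth connected affine $E$-group $G$, such that $Z(\ov E)$ is one orbit under $G(\ov E)$. An extension $K/E$ is a \emph{homogeneous tower} if there are fields $E=E_0\subset\dots\subset E_r=K$ such that each $E_{i+1}$ is the function field of a homogeneous space over $E_i$.

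\begin{thm}\label{main}
Let $X$ and $Y$ be smooth projective integral $k$-varieties.
\begin{enumerate}
\item Let $f:X\to Y$ be a dominant morphism such that $k(X)/k(Y)$ is a homogeneous tower. Then $f$ induces a bijection $X(k)/\RR\to Y(k)/\RR$.
\item If some field is a homogeneous tower over both $k(X)$ and $k(Y)$, then $X(k)/\RR$ and $Y(k)/\RR$ are in bijection.
\end{enumerate}
\end{thm}

\subsection{Remarks on the hypotheses.}

\begin{subrem}
There is no condition on $q$ or on $p$. The geometric stabilisers may be disconnected or nonreduced, and their groups of components may be nonsolvable and of order divisible by $p$. The intermediate fields of a tower need not have smooth projective models.
\end{subrem}

\begin{subrem}
In (i), only the generic fibre of $f$ is subject to a condition, and $Y$ is arbitrary. If $Y$ contains no rational curve, the theorem implies that two $k$-points of a fibre of $f$, however degenerate, are joined inside that fibre by a chain of rational curves defined over $k$.
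\end{subrem}

\begin{subrem}
The statement does not hold over all fields: a real conic bundle over $\PP^1$ whose real locus is disconnected has several R-equivalence classes.
\end{subrem}

The main application is the following.

\begin{thm}\label{triv}
Let $X$ be a smooth projective integral $k$-variety. Then $X(k)/\RR$ has exactly one element in each of the following cases:
\begin{enumerate}
\item $X$ is birational to a homogeneous space over $k$;
\item more generally, $k(X)/k$ is a homogeneous tower;
\item $k(X)$ is the field of invariants $k(V)^H$ of a linear representation $V$ of a smooth affine $k$-group $H$, not necessarily connected.
\end{enumerate}
\end{thm}

\begin{subrem}
The basic instance of (i) is $\GL_n/H$, with $H$ a finite \'etale $k$-group. When $H$ is \emph{constant}, all $H$-torsors over $k$ are R-equivalent (\cite{MB}, Corollaire 2.5), because each of them is induced from a cyclic subgroup. When Frobenius acts nontrivially on $H$, a torsor need not come from a commutative $k$-subgroup, and that argument no longer applies.
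\end{subrem}

\begin{subrem}
Among the earlier results valid for small $q$ is Swinnerton-Dyer's theorem on cubic surfaces \cite{SD}. For fibrations, the closest result is due to Boughattas (\cite{B}, Theorem 1.8). It concerns conic bundles over $\PP^1_k$, with $p\ne2$, whose nonsplit fibres lie over rational points and at most one further point, of degree two or of odd degree.

We do not answer the question of Koll\'ar and Szab\'o for arbitrary separably rationally connected varieties.
\end{subrem}

Their question has a second half, which concerns local fields. For a smooth projective scheme over a henselian discrete valuation ring, with separably rationally connected special fibre, specialisation is bijective on R-equivalence classes (Koll\'ar \cite{K}). Hence:

\begin{subcor}
Let $\mathcal X$ be smooth and projective over the ring of integers of a local field $K$ with residue field $k$. If $\mathcal X_k$ is separably rationally connected and is as in Theorem \ref{triv}, then $\mathcal X(K)/\RR$ has exactly one element.\qed
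\end{subcor}

\subsection{Plan of the article.}
Theorem \ref{triv} is deduced from Theorem \ref{main} in \S\,\ref{SecAppl}.

In \S\S\,\ref{SecPol} and \ref{SecOmega} we construct a perfect field $\Omega$ of cohomological dimension at most one which is an increasing union of rational function fields over $k$. Homogeneous spaces over $\Omega$ have points, and an $\Omega$-point of a projective $k$-variety is a rational curve.

In \S\,\ref{SecPlaces} we express R-equivalence in terms of places, a point of view which is that of Kahn and Sujatha \cite{KSu}. This allows us to discard the degenerate fibres.

Theorem \ref{main} is proved in \S\,\ref{SecProof}. The R-equivalence classes lying over a given place are described there by a class function on a coset of a finite group. The field $\Omega$ shows that this function is constant on each solvable subgroup. An integrality argument based on Brauer's characterisation of characters (\S\,\ref{SecCoset}) then shows that it is constant.

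\section{Fields of invariants: proof of Theorem \ref{triv}}\label{SecAppl}

Cases (i) and (ii) are Theorem \ref{main}\,(i) with $Y=\mathrm{Spec}\,k$.

In case (iii), choose an embedding $H\subset\GL_n$. By Rosenlicht's theorem \cite{Ro}, some $H$-stable dense open subset $V^0\subset V$ has a geometric quotient $V^0\to B$, with $k(B)=k(V)^H$ and $k(V)/k(B)$ separable. Put $U=(\GL_n\times V^0)/H$. The generic fibre of $U\to B$ is a homogeneous space of $\GL_n$. On the other hand, $U$ is open in a vector bundle over $\GL_n/H$. Thus $k(U)$ is a homogeneous tower over $k(X)$ and over $k$, and Theorem \ref{main}\,(ii) applies.\qed

\section{Polynomial covers of the line}\label{SecPol}

We want to make the local degrees over finitely many places of $k(t)$ highly divisible, by a substitution $t=\varphi(t')$. The relevance of this problem to conic bundles goes back to Mestre (see the introduction of \cite{B}). For large $q$ there is a familiar device, used for instance by Pollack \cite{P}: a constant, chosen by means of Weil's estimate, moves the given points away from the $\ell$-th powers, after which one extracts $\ell$-power roots. For small $q$ there are too few constants. We replace them by the eigenvalues of an additive polynomial.

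\begin{lem}\label{weil}
Let $\kappa$ be a finite field and $\ell$ a prime. Let $\theta_1,\dots,\theta_r\in\ov\kappa\setminus\kappa$ be pairwise nonconjugate over $\kappa$, and let $n$ be the sum of their degrees. Suppose that $\ell$ divides the order of each group $\kappa(\theta_i)^*$, and fix a class modulo $\ell$-th powers in each of these groups. Then at least $\ell^{-r}|\kappa|-n|\kappa|^{1/2}$ elements $\nu\in\kappa$ are such that every $\theta_i+\nu$ lies in the prescribed class.
\end{lem}

\begin{proof}
Let $\chi_i$ be characters of the groups $\kappa(\theta_i)^*$, not all trivial. Then $P\mapsto\prod_i\chi_i(P(\theta_i))$ is a nontrivial Dirichlet character of $\kappa[T]$, with a modulus of degree $n$. Its $L$-function is a polynomial of degree $<n$, whose inverse roots have absolute value at most $|\kappa|^{1/2}$ by Weil's theorem (see \cite{R}, Chapter 4). The linear coefficient gives
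\[
\Bigl|\sum_{\nu\in\kappa}\prod_i\chi_i(\theta_i+\nu)\Bigr|\le n|\kappa|^{1/2}.
\]
The lemma follows by orthogonality of characters.
\end{proof}

\begin{lem}\label{dirichlet}
Let $g\in k[T]$ be squarefree, with $g(0)\ne0$, and let $m$ be prime to $p$. Every invertible class modulo $g$ contains a polynomial whose roots are all nonzero and of multiplicative order divisible by $m$.
\end{lem}

\begin{proof}
Let $k'/k$ be finite, with $m$ dividing $|k'^*|$. The given class is the norm of some $b\in(k'[T]/g)^*$. Every invertible class modulo $Tg$ contains monic irreducible polynomials of all large degrees (\cite{R}, Theorem 4.8). Hence there is a monic irreducible $P\in k'[T]$ of even degree such that $P\equiv b \pmod g$ and $P(0)$ generates $k'^*$. A root of $P$ has norm $P(0)$ over $k'$, so its order is divisible by $m$. Take $\mathrm N_{k'/k}(P)$.
\end{proof}

\begin{prop}\label{degrees}
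Let $n\geq1$, and let $\Sigma$ be a finite subset of $\ov k\setminus\{0,1\}$. There is a nonconstant $\varphi\in k[t]$, with $\varphi(0)=0$, such that $n$ divides $[k(u):k]$ for all $u\in\varphi^{-1}(\Sigma)$.
\end{prop}

\begin{proof}
If the statement holds, for all $\Sigma$, for two integers $>1$, then it holds for their least common multiple: compose the polynomials, noting that the first preimage of $\Sigma$ does not meet $k$. So let $n=\ell^b$ with $\ell$ prime. We argue by induction on $\ell$, and we may take $\Sigma$ nonempty and Galois stable.

If $\ell=p$, choose $\FF_Q\supset k(\Sigma)$ with $p^b$ dividing $[\FF_Q:k]$, and take $\varphi=t^Q-t$. Each $u\in\varphi^{-1}(\Sigma)$ has degree $p$ over $\FF_Q$, so its degree over $k$ is divisible by $p^{b+1}$.

Let $\ell\ne p$. The prime factors of the order of $q$ modulo $\ell$ are smaller than $\ell$. By induction, after a first substitution, we may assume that $k(x)$ contains the $\ell$-th roots of unity for every $x\in\Sigma$.

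\smallskip
\emph{Step 1: eigenvectors of Frobenius.}
Choose $\FF_Q\supset k(\Sigma)$, with $Q\equiv1\pmod4$ if $p$ is odd, and put $e=Q-1$. For each prime $r$ dividing $e$ we have $v_r(Q^i-1)=v_r(e)+v_r(i)$. Consequently a root of unity whose order $m$ divides a power of $e$ has degree $m/\gcd(m,e)$ over $\FF_Q$.

Let $j$ be a large integer. Put
\[
\Sigma_1=\{s\in\ov k: s^{e^{2j-1}}\in\Sigma\},\qquad Q_1=Q^{e^{j-1}},\qquad \Phi(y)=y^{Q_1}.
\]
The set $\Sigma_1$ consists of $e^{2j}$-th roots of unity. Those of a given order form at most $e$ Galois orbits. The number of Galois orbits in $\Sigma_1$ is therefore bounded by a polynomial in $j$.

For $s\in\Sigma_1$ put $\eta_s=s^{Q_1-1}$. Since $v_r(Q_1-1)=jv_r(e)$ for $r\mid e$, the order of $\eta_s$ divides $e^j$, and
\[
\Phi(s)=\eta_s s,\qquad \Phi(\eta_s)=\eta_s,\qquad \Phi^{e^j}(s)=s.
\]
As $1\notin\Sigma$, there is a prime $r\mid e$ for which the order of $s$ has $r$-adic valuation $>(2j-1)v_r(e)$. The order of $\eta_s$ then has $r$-adic valuation $>(j-1)v_r(e)$, whence
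\[
[k(\eta_s):k]\ge 2^{j-1}.
\]
In particular $\eta_s\ne1$, so that $s\notin k(\eta_s)$.

\smallskip
\emph{Step 2: choice of multipliers.}
Choose one element $\eta$ in each Galois orbit of $\{\eta_s:s\in\Sigma_1\}$. In each Galois orbit of $\Sigma_1$ choose a representative $s$ such that $\eta_s$ is one of the chosen $\eta$.

Fix $\eta$, and apply Lemma \ref{weil} to $\kappa=k(\eta)$ and to the inverses of the representatives $s$ with $\eta_s=\eta$. Their number is polynomially bounded in $j$, the sum of their degrees is at most $e^{2j}$, and $|\kappa|\ge 2^{2^{j-1}}$. For $j$ large we therefore find $\nu_\eta\in k(\eta)^*$ such that, for all these $s$,
\[
1+\nu_\eta s=s\,(s^{-1}+\nu_\eta)\quad\text{is not an $\ell$-th power in }k(s).
\]

\smallskip
\emph{Step 3: the substitution.}
Put $b'=b+v_\ell(e^j)$. Lemma \ref{dirichlet} gives $a=\sum a_iT^i\in k[T]$ such that $a(\eta)=\nu_\eta^{-1}$ for every chosen $\eta$, and such that all roots of $a$ have order divisible by $\ell^{b'}$. Choose $h$ so that $\ell^b$ divides the order of $q$ modulo $\ell^{h+1}$. Put
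\[
L(y)=a(\Phi)(y)=\sum a_iy^{Q_1^i},\qquad \varphi(t)=L\bigl((t+1)^{\ell^h}-1\bigr)^{e^{2j-1}}.
\]
Suppose that $\varphi(u)\in\Sigma$, and let $y=(u+1)^{\ell^h}-1$. After conjugation, $L(y)$ is one of the representatives $s$. Write $\eta=\eta_s$ and $\nu=\nu_\eta$. We have $L(\nu s)=a(\eta)\nu s=s$, so $y=\nu s+w$ with $L(w)=0$.

If $w=0$, then $(u+1)^{\ell^h}=1+\nu s$ has order divisible by $\ell$. Thus $\ell^{h+1}$ divides the order of $u+1$, and $\ell^b$ divides $[k(u):k]$.

If $w\ne0$, let $d=[k(u):k]$. Both $y$ and $\nu s$ are fixed by $\Phi^{de^j}$, hence so is $w$. The polynomials $a$ and $T^{de^j}-1$ therefore have a common root. It follows that $\ell^{b'}$ divides $de^j$, and so $\ell^b$ divides $d$.
\end{proof}

\begin{cor}\label{localdeg}
Let $S$ be a finite set of closed points of $\PP^1_k$, and let $n\ge1$. There is a nonconstant $\varphi\in k[t]$, with $\varphi(0)=0$, all of whose local degrees over $S$ are divisible by $n$.
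\end{cor}

\begin{proof}
Here the local degree is the product of the ramification index and the residue degree. Let $\Sigma$ be the set of $y\in\ov k\setminus\{0,1\}$ such that $(y^2-y)^n$ lies over $S$. Let $\psi$ be given by Proposition \ref{degrees} for $\Sigma$ and the integer $n\prod_{x\in S}[k(x):k]$. Take $\varphi=(\psi^2-\psi)^n$. Then $n$ divides the ramification indices over $0$ and $\infty$, and the residue degrees over the other points of $S$.
\end{proof}

\section{A union of rational function fields}\label{SecOmega}

\subsection{Notation.}
Starting from $K_0=k(t_0)$, define fields $K_i=k(t_i)$ by
\[
t_{i-1}=\varphi_i(t_i^{\,p}).
\]
Here $\varphi_i$ is given by Corollary \ref{localdeg} for $n=i!$ and for the places of $K_{i-1}$ lying over the places of $K_0$ of degree at most $i$. Put $\Omega=\bigcup K_i$. This field is perfect. The points $t_i=0$, and the points $t_i=\infty$, form compatible systems. They define two distinct places $\varepsilon_0,\varepsilon_1$ of $\Omega$, of rank one and with residue field $k$.

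For $i=0,1$ extend $\varepsilon_i$ to a $\ov k$-place $\ov\varepsilon_i$ of $\ov\Omega$. Let $D_i\subset\Gal_\Omega$ be its decomposition group, and choose $\sigma_i\in D_i$ of degree $1$.

\begin{prop}\label{cd}
The field $\Omega$ has cohomological dimension at most $1$. In particular $\Gal_\Omega$ is a projective profinite group.
\end{prop}

\begin{proof}
It suffices to show that the finite extensions of $\Omega$ have trivial Brauer group (\cite{CG}, II.3.1 and I.5.9). A Brauer class over such an extension comes from a class $\alpha$ over a subfield $L$ which is finite over some $K_m$. It has finitely many nonzero local invariants. For large $i$, the local degrees of $LK_i/K_m$ over the places concerned are divisible by $i!$, whereas those of $L/K_m$ are at most $[L:K_m]$. So all invariants of $\alpha$ vanish over $LK_i$ for $i$ large enough, and $\alpha$ vanishes there by the Hasse principle.
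\end{proof}

The next lemma is proved by twisting, and by reducing the commutative case to induced modules. The latter reduction is the one used in \cite{MB}, Th\'eor\`eme 2.4\,(iv), where it is attributed to Gille.

\begin{lem}\label{approx}
For every finite solvable group $N$ with a continuous action of $\Gal_\Omega$, the restriction map
$\HH^1(\Gal_\Omega,N)\to \HH^1(D_0,N)\times\HH^1(D_1,N)$
is surjective.
\end{lem}

\begin{proof}
Suppose first that $N$ is commutative and killed by a prime $\ell$. Let $L/\Omega$ be a finite Galois extension splitting $N$ and containing the $\ell$-th roots of unity. Then $N$ is a quotient of a sum of copies of the module induced from the trivial $\Gal_L$-module $\ZZ/\ell$. Since $\HH^1(D_i,-)$ is right exact, we may assume that $N$ is this induced module. By Shapiro's lemma, the map becomes
\[
\HH^1(L,\ZZ/\ell)\longrightarrow\prod_w\HH^1(L_w,\ZZ/\ell),
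\]
where $L_w$ runs through the henselisations of $L$ over $\varepsilon_0$ and $\varepsilon_1$. It is surjective by Kummer or Artin--Schreier theory, together with weak approximation for finitely many valuations of rank one.

In general we use induction on $|N|$. Let $N'$ be a nontrivial characteristic subgroup of $N$ which is commutative of prime exponent. Given two local classes, their images with coefficients in $N/N'$ come from a global class. By projectivity, this class lifts to a cocycle with values in $N$. After twisting by this cocycle, both local classes become trivial in $N/N'$, so they come from the twisted form of $N'$. The first case then applies.
\end{proof}

\begin{cor}\label{frob}
Let $S$ be a finite solvable group, $N$ a normal subgroup, and $a_0,a_1$ two elements of $S$ congruent modulo $N$. There is a continuous homomorphism $\rho:\Gal_\Omega\to S$ such that $\rho(g)\in Na_0^{\deg g}$ for all $g$, and such that $\rho(\sigma_i)$ is conjugate to $a_i$ for $i=0,1$.
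\end{cor}

\begin{proof}
Let $g\in\Gal_\Omega$ act on $N$ through conjugation by $a_0^{\deg g}$. By Lemma \ref{approx} there is a cocycle $n$ whose restriction to $D_i$ is cohomologous to $g\mapsto a_i^{\deg g}a_0^{-\deg g}$. Put $\rho(g)=n(g)a_0^{\deg g}$.
\end{proof}

\section{Places and R-equivalence}\label{SecPlaces}

\subsection{Notation and conventions.}\label{valfacts}
All places are the identity on $k$. A place $\lambda:K\pl L$ need not be surjective, and field embeddings count as places. The valuation ring of $\lambda$ is $\OO_\lambda$. We use two standard facts.
\begin{enumerate}
\item A surjective place $K\pl L$ extends to a place $\ov K\pl\ov L$. The valuation rings of the extensions are conjugate under $\Gal_K$, and each decomposition group maps onto $\Gal_L$.
\item Every place $K\pl L$ extends to a surjective place $K'\pl L$ with henselian valuation ring, for a suitable extension $K'/K$.
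\end{enumerate}

Let $\VV(K)$ be the set of places $K\pl k$. It is closed in $(k\cup\{\infty\})^K$, hence compact, since $k$ is finite.

An \emph{arc} of a $k$-variety $V$ is a point $a\in V(k\lau t)$. If $V$ is projective, $a(0)\in V(k)$ denotes its specialisation.

\begin{lem}\label{springer}
Let $F$ be an infinite perfect field of cohomological dimension at most $1$, and let $Z$ be a homogeneous space of $G$ over $F$.
\begin{enumerate}
\item For every $g\in G(F)$ there is a rational map $\PP^1_F\pl G$ taking $0$ to $1$ and $\infty$ to $g$.
\item The set $Z(F)$ is Zariski dense in $Z$.
\item If the geometric stabilisers are connected, then $G(F)$ is transitive on $Z(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $F$, torsors under smooth connected affine groups are trivial (Steinberg), and homogeneous spaces have rational points (Springer); see \cite{CG}, III.2.3 and III.2.4. Steinberg's theorem, applied to the reduced stabiliser of an $F$-point, gives (iii).

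The group $G$ has a Borel subgroup defined over $F$, and smooth connected unipotent $F$-groups are split. Thus $G$ has a dense open subset $C$ isomorphic to $\mathbb A^m\times T$, with $T$ a torus. Write $T$ as the quotient of a quasi-trivial torus $P$ by a subtorus. Then $P(F)\to T(F)$ is onto, and $P$ is open in an affine space. In particular $C(F)$ is dense in $G$, which gives (ii). It also follows that $C\cap gC^{-1}$ has an $F$-point for every $g\in G(F)$. So the product map $(\mathbb A^m\times P)^2\to G$ is surjective on $F$-points. A line through preimages of $1$ and $g$ gives (i).
\end{proof}

\begin{lem}\label{lift}
Let $\lambda:K\pl L$ be a place, where $L$ is $k$ or $\Omega$. Let $Z^0$ be a dense open subset of a homogeneous space over $K$. Then $\lambda$ extends to a place $F\pl L$ on an extension $F/K$ with $Z^0(F)\neq\emptyset$. If $K$ is infinite and $\lambda$ is surjective, $F/K$ can be chosen finite.
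\end{lem}

\begin{proof}
After enlarging $K$ we may assume that it is infinite and that $\lambda$ is surjective. As $\Gal_L$ is projective, the surjection from a decomposition group onto $\Gal_L$ has a section. The fixed field in $\ov K$ of the image of this section is perfect, with Galois group $\Gal_L$, and the extended place maps it to $L\cup\{\infty\}$. By Lemma \ref{springer}\,(ii), $Z^0$ has a point over this field, hence over a finite subextension.
\end{proof}

\begin{defi}
Let $V$ be a $k$-variety. Consider a rule $c$ which assigns an element $c(z,v)$ of a fixed set to every field $K$, point $z\in V(K)$ and place $v\in\VV(K)$. We call $c$ an \emph{admissible function} on $V$ if:
\begin{itemize}
\item[(A1)] $c(z,v\circ\mu)=c(\mu(z),v)$ for every place $\mu:K\pl L$, every $z\in V(\OO_\mu)$ and every $v\in\VV(L)$;
\item[(A2)] for fixed $z\in V(K)$, the map $v\mapsto c(z,v)$ is locally constant on $\VV(K)$;
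\item[(A3)] $c(z,\varepsilon_0\circ\lambda)=c(z,\varepsilon_1\circ\lambda)$ for every $z\in V(K)$ and every place $\lambda:K\pl\Omega$.
\end{itemize}
For an arc $a$, we write $c(a)$ for the value at the natural place of $k\lau t$.
\end{defi}

\begin{subrem}
Applied to embeddings, (A1) says that $c(z,v)$ does not change when $K$ and $v$ are extended. Admissible functions pull back along morphisms of $k$-varieties.
\end{subrem}

\begin{subrem}\label{cX}
If $X$ is projective, then $c_X(z,v)=[v(z)]\in X(k)/\RR$ is admissible. Property (A1) is clear. The point $v(z)$ depends only on the values of $v$ at the ratios of the homogeneous coordinates of $z$, whence (A2). Finally, $\lambda(z)$ belongs to some $X(k(t_i))$. It is thus a morphism $\PP^1_k\to X$, and the two points in (A3) are its values at $0$ and $\infty$.
\end{subrem}

\begin{lem}\label{segment}
Let $c$ be an admissible function on $V$.
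\begin{enumerate}
\item Let $v\in\VV(F)$, and let $h:\PP^1_F\pl V$ be a rational map defined at $0$ and $\infty$. Then $c(h(0),v)=c(h(\infty),v)$.
\item Let $K$ be the fraction field of $k[[x,y]]$. Let $v_+\in\VV(K)$ be obtained by setting first $y=0$ and then $x=0$, and $v_-$ by proceeding in the other order. Then $c(z,v_+)=c(z,v_-)$ for all $z\in V(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathrm{val}:F^*\to\Lambda$ be the surjective valuation attached to $v$, and put $J=\Lambda\otimes\QQ$. A \emph{cut} is an initial segment $\xi$ of $J$. The cuts form a compact subset of $\{0,1\}^J$. Each $\gamma\in J$ gives two cuts, $\gamma^-=J_{<\gamma}$ and $\gamma^+=J_{\le\gamma}$.

A cut $\xi$ defines an order on $J\oplus\QQ\tau$, in which the elements of $J$ smaller than $\tau$ are those of $\xi$. The formula
\begin{equation}\label{gauss}
\sum a_it^i\longmapsto\min_i\bigl(\mathrm{val}(a_i)+i\tau\bigr)
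\end{equation}
defines a valuation on $F(t)$. The minimum is attained only once, so the residue field is $k$. Let $v_\xi\in\VV(F(t))$ be the corresponding place. Its value at a given rational function depends only on the position of $\xi$ relative to finitely many elements of $J$. By (A2), the map $\xi\mapsto c(h(t),v_\xi)$ is locally constant. By compactness, it depends only on $\xi\cap J_0$ for some finite $J_0\subset J$.

Now put $\tau=\gamma\in J$ in \eqref{gauss}. The resulting valuation has residue field $k(u)$, where $u$ is the class of $t^n/a$, with $n$ the order of $\gamma$ modulo $\Lambda$ and $\mathrm{val}(a)=n\gamma$. Composing its place with $u=0$ gives $v_{\gamma^+}$, and composing it with $u=\infty$ gives $v_{\gamma^-}$. Embed $k(u)$ in $\Omega$ by $u\mapsto t_0$. Then (A3) shows that our map takes the same value at $\gamma^-$ and $\gamma^+$. Letting $\gamma$ run through $J_0$, we see that the map is constant.

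The places attached to $\xi=J$ and $\xi=\emptyset$ are $t=0$ and $t=\infty$, each followed by $v$. The assertion now follows from (A1).

(ii) Take $J=\QQ_{>0}$. Give $x$ the value $1$, and give $y$ a positive value $\tau$ situated at the cut $\xi$. The leading monomial of a nonzero series is a vertex of its Newton polygon, which has finitely many sides. So we again obtain a continuous family of places $v_\xi\in\VV(K)$. For $\tau=m/n$ in lowest terms the residue field is $k(u)$, with $u$ the class of $y^n/x^m$. The argument of (i) applies, and the extreme cuts give $v_+$ and $v_-$.
\end{proof}

\begin{prop}\label{arcs}
Let $Y^0$ be a dense open subset of a smooth projective integral $k$-variety $Y$.
\begin{enumerate}
\item Every point of $Y(k)$ is of the form $a(0)$ for an arc $a$ of $Y^0$.
\item If $c$ is admissible on $Y^0$, then $c(a)$ depends only on $[a(0)]\in Y(k)/\RR$.
\end{enumerate}
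\end{prop}

\begin{proof}
Let $d=\dim Y$. Fix $\beta=(\beta_1,\dots,\beta_d)$, with $\beta_i\in tk[[t]]$ algebraically independent over $k$. In \'etale coordinates centred at a $k$-point, $\beta$ defines an arc through this point whose image is the generic point of $Y$. This proves (i).

Let $a,a'$ be arcs of $Y^0$ with $a(0)=a'(0)$. In \'etale coordinates centred at this point, $a(x)+a'(y)$ defines a point of $Y(k[[x,y]])$, whose restrictions to the two axes are $a$ and $a'$. Its generic point lies in $Y^0$. Lemma \ref{segment}\,(ii) and (A1) give $c(a)=c(a')$.

It remains to consider a morphism $h:\PP^1_k\to Y$. Let $B\subset k(x)$ be the semilocal ring of $\PP^1_k$ at $\{0,\infty\}$. There is an affine open subset of $Y$ containing $h(0)$ and $h(\infty)$, with an \'etale morphism $\pi$ to $\mathbb A^d$: it suffices to prescribe the differentials of $d$ functions at these rational points. By \'etaleness, $h\in Y(B)$ lifts to $z\in Y(B[[y]])$ with $\pi(z)=\pi(h)+\beta(y)$. Setting $x=0$ and $x=\infty$ gives arcs $a_0$ and $a_1$ of $Y^0$, through $h(0)$ and $h(\infty)$ respectively.

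Let $K$ be the fraction field of $B[[y]]$, and let $\lambda:K\pl k(x)\subset\Omega$ be the place $y=0$, where $x=t_0$. We have $z\in Y^0(K)$. Embed $B[[y]]$ in $k[[x,y]]$, and then in $k[[x^{-1},y]]$. Lemma \ref{segment}\,(ii) and (A1) give $c(a_i)=c(z,\varepsilon_i\circ\lambda)$ for $i=0,1$. Hence $c(a_0)=c(a_1)$ by (A3).
\end{proof}

\section{Class functions on a coset}\label{SecCoset}

We use Brauer's theorem in the following form (\cite{LR}, \S\,11.1, Theorem 21). Let $\OO$ be a subring of $\mathbb C$. A class function on a finite group is an $\OO$-linear combination of characters as soon as its restriction to every elementary subgroup is one. Recall that elementary groups are nilpotent.

\begin{lem}\label{coset}
Let $A$ be a finite group, $N$ a normal subgroup, and $C$ a coset of $N$ which generates $A/N$. Let $\theta$ be a map from $C$ to a set, invariant under conjugation by $A$. If $\theta$ is constant on $S\cap C$ for every nilpotent subgroup $S$ of $A$, then $\theta$ is constant.
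\end{lem}

\begin{proof}
Put $m=|A/N|$ and $\OO=\ZZ[e^{2\pi i/m}]$. The function $m\mathbf 1_C$ is an $\OO$-linear combination of characters, namely $\sum_\chi\chi(C)^{-1}\chi$, where $\chi$ runs through the irreducible characters of the cyclic group $A/N$.

Let $B\subset C$ be a nonempty fibre of $\theta$. On each nilpotent subgroup, the class function $m\mathbf 1_B$ either vanishes or agrees with $m\mathbf 1_C$. By Brauer's theorem it is an $\OO$-linear combination of characters of $A$. Its scalar product with the unit character is $m|B|/|A|=|B|/|C|$. This rational number is thus an algebraic integer, and it lies in $(0,1]$. Therefore $B=C$.
\end{proof}

\section{Frobenius types; proof of Theorem \ref{main}}\label{SecProof}

\subsection{Notation and hypotheses.}
Let $c$ be an admissible function on a $k$-variety $V$. Let $E$ be a field, $v\in\VV(E)$, and $Z$ a homogeneous space of $G$ over $E$. Suppose given a dense open subset $Z^0\subset Z$ and a $k$-morphism $Z^0\to V$. We evaluate $c$ on points of $Z^0$ through this morphism.

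\begin{thm}\label{unique}
The element $c(z,v')$ is the same for all extensions $F/E$, all $v'\in\VV(F)$ extending $v$, and all $z\in Z^0(F)$.
\end{thm}

The proof takes up \ref{cover} to \ref{solvable}. Replace $E$ by the perfect closure of $E(t)$, with the place given by $t=0$ followed by $v$, and treat each $(F,v')$ in the same way. By (A1), this reduces us to the case where $E$ is infinite and perfect.

\subsubsection{A cover with connected stabilisers.}\label{cover}
Choose a finite extension $L/E$ and a point of $Z(L)$, with stabiliser $H$. Then $Z_L=G_L/H$, and the composite $G_L/H^0\to Z_L\to Z$ is finite, \'etale and $G$-equivariant. Let $n$ be its degree. Let $W\to Z$ be the torsor of orderings of its fibres, under the symmetric group $\Gamma=\mathfrak S_n$, acting on the left.

The group $G$ acts on $W$, and its action commutes with $\Gamma$. The stabiliser in $G(\ov E)$ of a geometric point of $W$ is the identity component of the stabiliser of its image in $Z$. The geometric orbits all have dimension $\dim W$, so they are the connected components of $W_{\ov E}$. Each of them maps onto $Z_{\ov E}$, so $\Gamma$ permutes them transitively. Fix one component $W_0$.

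Extend $v$ to a $\ov k$-place $\ov v:\ov E\pl\ov k$, with decomposition group $D\subset\Gal_E$. The group $D\times\Gamma$ acts on $W(\ov E)$. Let $\Delta$ be the stabiliser of $W_0$. It is a profinite group mapping onto $D$, so that $\deg:\Delta\to\Zh$ is surjective. Put $\Delta^1=\deg^{-1}(1)$.

We shall use the following twisting construction. Let $F\supset E$ be a perfect field, with $\ov F\supset\ov E$. Let $\gamma:\Gal_F\to\Gamma$ be a continuous homomorphism such that $\gamma(g)g$ preserves $W_0(\ov F)$ for all $g$. Then $W_0$ descends to a component $W^\gamma$ of the twist of $W_F$ by $\gamma$. This is a homogeneous space of $G_F$ with connected geometric stabilisers. It maps equivariantly to $Z_F$, and
\[
W^\gamma(F)=\{w\in W_0(\ov F):\ \gamma(g)g(w)=w\text{ for all }g\in\Gal_F\}.
\]

\subsubsection{Types.}\label{types}
Let $\delta=(d,\gamma)\in\Delta^1$. A \emph{point of type $\delta$} consists of:
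\begin{itemize}
\item an algebraically closed field $M\supset\ov E$, and a place $v_M:M\pl\ov k$ extending $\ov v$;
\item an automorphism $\sigma$ of $M$ extending $d$, which preserves $\OO_{v_M}$ and is such that $M$ is algebraic over the fixed field $M^\sigma$;
\item a point $w\in W_0(M)$ lying over $Z^0$, with $\gamma\sigma(w)=w$.
\end{itemize}
The field $M^\sigma$ is perfect. Its Galois group is topologically generated by $\sigma$, which has degree $1$, so it is isomorphic to $\Zh$. The place $v_M$ restricts to an element of $\VV(M^\sigma)$, and the image $z$ of $w$ lies in $Z^0(M^\sigma)$. We call $c(z,v_M|_{M^\sigma})$ the \emph{value} of the point.

Every element $c(z,v')$ in the theorem is the value of a point of some type. Indeed, take $M=\ov F$ and extend the valuation of $v'$ to $M$. By \ref{valfacts}\,(i) we may embed $\ov E$ in $M$ compatibly with the valuations, and choose $\sigma$ of degree $1$ in the decomposition group over $F$. Lift $z$ to $w\in W_0(M)$. There is a unique $\gamma\in\Gamma$ with $\gamma\sigma(w)=w$, and $(\sigma|_{\ov E},\gamma)$ belongs to $\Delta^1$.

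Points of a given type $\delta=(d,\gamma)$ exist, and they all have the same value. To see this, twist $W_0$ over $\ov E^{\,d}$ by the homomorphism $d\mapsto\gamma$. Lemma \ref{springer}\,(ii) gives a point $w_\delta$ of type $\delta$ with $M=\ov E$. Let $z_\delta$ be its image in $Z^0$. If $(M,v_M,\sigma,w)$ is another point of type $\delta$, then $w$ and $w_\delta$ are $M^\sigma$-points of the same twist. By Lemma \ref{springer}\,(iii), we have $z=gz_\delta$ for some $g\in G(M^\sigma)$. By Lemma \ref{springer}\,(i), some rational map $\PP^1\pl Z^0$ over $M^\sigma$ takes $0$ to $z_\delta$ and $\infty$ to $z$. The two values are equal by Lemma \ref{segment}\,(i) and (A1).

Write $\theta(\delta)$ for the common value of the points of type $\delta$. We have to prove that $\theta$ is constant on $\Delta^1$.

\subsubsection{Passage to a finite group.}
The function $\theta$ is locally constant. Indeed, every $\delta'=(d',\gamma')\in\Delta^1$ close enough to $\delta$ fixes $w_\delta$, so that $w_\delta$ is also a point of type $\delta'$. By (A1), both values can be computed over $\ov E^{\,d}\cap\ov E^{\,d'}$, and they agree.

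It is also invariant under conjugation. Let $\delta_1=(d_1,\gamma_1)\in\Delta$. Then $\delta_1w_\delta$ has type $\delta_1\delta\delta_1^{-1}$, and its image is $d_1(z_\delta)$. On $\ov E^{\,d}$ we have $\ov v\circ d_1=\ov v$, because $\ov v$ is $k$-valued there. So (A1) gives $\theta(\delta_1\delta\delta_1^{-1})=\theta(\delta)$.

As $\Delta^1$ is compact, there is a finite quotient $A$ of $\Delta$ such that $\theta$ factors through the image $C$ of $\Delta^1$ in $A$. Let $N$ be the image of $\ker(\deg)$. Then $C$ is a coset of $N$ which generates $A/N$, and the map
\begin{equation}\label{surj1}
\Delta\longrightarrow A\times_{A/N}\Zh
\end{equation}
is surjective. By Lemma \ref{coset}, it remains to show that $\theta(a_0)=\theta(a_1)$ whenever $a_0,a_1\in C$ lie in a solvable subgroup $S$ of $A$.

\subsubsection{Solvable subgroups.}\label{solvable}
Let $\rho:\Gal_\Omega\to S$ be given by Corollary \ref{frob} for $S$, $S\cap N$, $a_0$ and $a_1$. By projectivity, $(\rho,\deg)$ lifts through \eqref{surj1} to a continuous homomorphism
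\[
\widetilde\rho=(d,\gamma):\Gal_\Omega\longrightarrow\Delta\subset D\times\Gamma .
\]
It preserves degrees, and $\theta(\widetilde\rho(\sigma_i))=\theta(a_i)$ for $i=0,1$.

Extend $\ov v$ to the Gauss place $\ov E(t)\pl\ov k(t_0)$, with $t\mapsto t_0$. Extend it further to $\ov\lambda:M\pl\ov\Omega$, where $M$ is an algebraic closure of $\ov E(t)$. Let $D'\subset\Gal_{E(t)}$ be the decomposition group of $\ov\lambda$. Restriction to $\ov E$ and the action on the residue field give a map
\begin{equation}\label{surj2}
D'\longrightarrow D\times_{\Zh}\Gal_{k(t_0)} .
\end{equation}
This map is surjective. Indeed, an element of $D$, acting on $\ov E(t)$ through the coefficients, preserves the Gauss valuation, so it extends to an element of $D'$ by \ref{valfacts}\,(i). Moreover, the decomposition group over $\ov E(t)$ maps onto $\Gal_{\ov k(t_0)}$.

Using projectivity again, lift $g\mapsto(d(g),g)$ through \eqref{surj2} to $j:\Gal_\Omega\to D'$. Let $F\subset M$ be the fixed field of the image of $j$. It is perfect, $j$ identifies $\Gal_\Omega$ with $\Gal_F$, and $\ov\lambda$ restricts to a place $\lambda:F\pl\Omega$. In particular $F$ has cohomological dimension at most $1$. By Lemma \ref{springer}\,(ii), the twist $W^\gamma$ has an $F$-point $w$ whose image $z$ lies in $Z^0(F)$.

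For $i=0,1$, the quadruple $(M,\ \ov\varepsilon_i\circ\ov\lambda,\ j(\sigma_i),\ w)$ is a point of type $\widetilde\rho(\sigma_i)$. By (A1), its value is $c(z,\varepsilon_i\circ\lambda)$. Property (A3) now gives
\[
\theta(a_0)=c(z,\varepsilon_0\circ\lambda)=c(z,\varepsilon_1\circ\lambda)=\theta(a_1).
\]
This proves Theorem \ref{unique}.\qed

\medskip
Call a morphism $\pi:V\to V'$ of $k$-varieties a \emph{homogeneous fibration} if it is smooth and if, for every field $K$ and every $y\in V'(K)$, the fibre $V_y$ is a dense open subset of a homogeneous space over $K$.

\begin{prop}\label{descent}
Let $\pi:V\to V'$ be a homogeneous fibration. Every admissible function $c$ on $V$ is the pullback of an admissible function $c'$ on $V'$.
\end{prop}

\begin{proof}
Let $y\in V'(K)$ and $v\in\VV(K)$. By Lemma \ref{lift} there are an extension $F/K$, a place $v'\in\VV(F)$ extending $v$, and a point $z\in V_y(F)$. Put $c'(y,v)=c(z,v')$. This is well defined by Theorem \ref{unique}, and $c$ is the pullback of $c'$. We check the three axioms.

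(A1) Let $\mu:K\pl L$, $y\in V'(\OO_\mu)$ and $v\in\VV(L)$ be given. Choose $F/L$, $v'$ and $z$ as above for the pair $(\mu(y),v)$. By \ref{valfacts}\,(ii), $\mu$ extends to a surjective place $\mu':K'\pl F$ with henselian ring. As $\pi$ is smooth, $z$ lifts to a point $z'\in V(\OO_{\mu'})$ over $y$. Then
\[
c'(y,v\circ\mu)=c(z',v'\circ\mu')=c(z,v')=c'(\mu(y),v).
\]

(A2) Let $y\in V'(K)$, and let $\zeta$ be the generic point of $V_y$. The restriction map $r:\VV(K(V_y))\to\VV(K)$ is continuous. It is also surjective. Indeed, given $v$, choose $(F,v',z)$ as above. Since $z$ is a smooth point, there is an $F$-place $F(V_y)\pl F$, which we compose with $v'$. Being a continuous surjection of compact Hausdorff spaces, $r$ is a quotient map. Now $c'(y,r(\cdot))=c(\zeta,\cdot)$ is locally constant, hence so is $c'(y,\cdot)$.

(A3) Given $y\in V'(K)$ and $\lambda:K\pl\Omega$, Lemma \ref{lift} provides an extension $\lambda':F\pl\Omega$ of $\lambda$ and a point $z\in V_y(F)$. Apply (A3) for $c$ to $z$ and $\lambda'$.
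\end{proof}

\begin{cor}\label{towers}
Let $g:U\to Y$ be a dominant morphism of integral $k$-varieties. Suppose that $Y$ is smooth and projective and that $k(U)/k(Y)$ is a homogeneous tower.
\begin{enumerate}
\item The map $a\mapsto c_Y(g(a))$, from the arcs of $U$ to $Y(k)/\RR$, is surjective.
\item For every admissible function $c$ on $U$, there are a dense open subset $U'\subset U$ and a map $\alpha$ defined on $Y(k)/\RR$ such that $c(a)=\alpha(c_Y(g(a)))$ for all arcs $a$ of $U'$.
\end{enumerate}
\end{cor}

\begin{proof}
Spread out the groups and homogeneous spaces of the tower, beginning at the top. After shrinking the bases, we obtain a factorisation
\[
U'=V_r\longrightarrow\cdots\longrightarrow V_0=Y^0
\]
of the restriction of $g$ into homogeneous fibrations, with $U'\subset U$ and $Y^0\subset Y$ dense and open. Assertion (ii) follows from Proposition \ref{descent}, applied $r$ times, and from Proposition \ref{arcs}.

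For (i), start from an arc of $Y^0$ through a given point of $Y(k)$, as provided by Proposition \ref{arcs}\,(i). By Lemma \ref{lift}, applied $r$ times, it lifts to a point of $U'$ over a finite extension of $k\lau t$ with residue field $k$. Such a valued field is $k$-isomorphic to $k\lau t$, and the specialisation in $Y$ is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Let $K$ be a homogeneous tower over both $k(X)$ and $k(Y)$. Choose an integral variety $U$ with function field $K$, on which the two inclusions are given by morphisms $g_X:U\to X$ and $g_Y:U\to Y$. For an arc $a$ of $U$, put
\[
x(a)=c_X(g_X(a))\in X(k)/\RR,\qquad y(a)=c_Y(g_Y(a))\in Y(k)/\RR .
\]
The pullbacks of $c_X$ and $c_Y$ to $U$ are admissible by \ref{cX}. Apply Corollary \ref{towers}\,(ii) to the first with respect to $g_Y$, and to the second with respect to $g_X$. After shrinking $U$, we obtain maps $\alpha$ and $\beta$ with
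\[
x=\alpha\circ y,\qquad y=\beta\circ x .
\]
By Corollary \ref{towers}\,(i), applied to the new $U$, both $x$ and $y$ are surjective. Hence $\alpha$ and $\beta$ are inverse bijections, which proves (ii).

In the situation of (i), take $K=k(X)$, with $U$ open in $X$ and $g_Y=f|_U$. Let $f_*:X(k)/\RR\to Y(k)/\RR$ be the map induced by $f$. Then $y=f_*\circ x$. Since $x$ is surjective, $f_*=\beta$, which is bijective.\qed

\end{document}
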